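\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{qtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\clm}{\operatorname{cl}_{\mu}}
\newcommand{\ee}{\operatorname{e}}
\newcommand{\sh}{\operatorname{\widehat{s}}}
\newcommand{\eh}{\operatorname{\widehat{e}}}
\newcommand{\setm}{\setminus}
\newcommand{\ical}{\mathcal I}
\newcommand{\ecal}{\mathcal E}

\begin{document}

\title[Maximal resolvability, spread and extent]
{Maximal resolvability of spaces having small spread or extent}
\author{Claude}
\date{Autonomous unpublished manuscript}

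\subjclass[2020]{54A25, 54A35, 03E45}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy strengthened two theorems of
Pavlov as follows:
\begin{enumerate}
\item A space $X$ is maximally resolvable if
$\sh(X)\le\kappa\le\Delta(X)$ for some regular cardinal $\kappa$.
\item A $T_3$ space $X$ is $\omega$-resolvable if $\Delta(X)>\ee(X)$.
\end{enumerate}
\smallskip
Here $\Delta(X)$ is the dispersion character, $\ee(X)$ is the extent,
and $\sh(X)$ is the least uncountable cardinal that is not the size of
a discrete subspace. Our main result is that, if $V=L$, then all the
spaces in (2) are maximally resolvable. We also prove in ZFC that
$\Delta(X)\ge\sh(X)$ suffices in (1), which solves a problem of the
same authors.

Whether the main result is provable in ZFC remains open.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{$\kappa$-resolvable} if it has $\kappa$ pairwise
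disjoint dense subsets. The \emph{dispersion character} $\Delta(X)$ is
the least size of a non-empty open subset of $X$, and $X$ is
\emph{maximally resolvable} if it is $\Delta(X)$-resolvable. We write
$\sh(X)$ for the least uncountable cardinal $\kappa$ such that $X$ has
no discrete subspace of size $\kappa$, and $\eh(X)$ for the least
infinite $\kappa$ such that $X$ has no closed discrete subspace of size
$\kappa$. The \emph{extent} $\ee(X)$ is the least infinite cardinal
that bounds the sizes of the closed discrete subspaces. All $T_3$
spaces are Hausdorff.

Pavlov \cite{Pa} discovered that a space is resolvable when its spread
is small compared with its dispersion character, and that for $T_3$
spaces small extent is enough. The two hypotheses led to very different
conclusions. Small spread gave $\Delta(X)$ disjoint dense sets, while
small extent gave only countably many. The improvements in \cite{JSS1}
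and \cite{JSS2} weakened the hypotheses but left this difference in
place.

We show that in the constructible universe the difference disappears:
every $T_3$ space with $\Delta(X)>\ee(X)$ is maximally resolvable
(theorem \ref{tm:main}). So no counterexample can be constructed in
ZFC. For spread we obtain, in ZFC and without separation axioms, that
$\Delta(X)\ge\sh(X)$ implies maximal resolvability (theorem
\ref{tm:spread}). Section 2, on spread, is independent of sections 3
and 4, on extent.

We shall need three criteria for resolvability. They are lemmas
1.1--1.3 of \cite{JSS1}; the first goes back to El'kin \cite{El} and
the second to Pavlov \cite{Pa}.

\begin{lemma}\label{lm:elkin}
If every non-empty open subset of $X$ contains a non-empty
$\kappa$-resolvable subspace, then $X$ is $\kappa$-resolvable.
\end{lemma}

\begin{lemma}\label{lm:ls}
If no non-empty open subset of $X$ is the union of fewer than $\kappa$
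left separated sets, then $X$ is $\kappa$-resolvable.
\end{lemma}

\begin{lemma}\label{lm:ideal}
Let $D$ be dense in $X$, let $\kappa\ge|D|$ be infinite, and let
$\ical$ be a family of subsets of $X$. Suppose that, whenever $x\in D$
and $R$ is the union of fewer than $\kappa$ members of $\ical$, there
is $A\in\ical$ with $A\cap R=\emptyset$ and $x\in\overline A$. Then $X$
is $\kappa$-resolvable.
\end{lemma}

\section{The singular case of the theorem concerning spread}

The case of $\Delta(X)\ge\sh(X)$ that is not covered in \cite{JSS1} is
the one in which $\Delta(X)=\sh(X)$ is singular. Problem 2.4 of that
paper asks whether a $T_3$ space with
$\Delta(X)=\sh(X)=\aleph_{\omega_1}$ is maximally resolvable, or at
least resolvable. We answer this affirmatively.

Let $d_0(X)$ be the least density of a non-empty open subspace of $X$,
and let $c(X)$ be the cellularity of $X$. We use the following results,
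which are lemma 2.1, theorem 2.2 and lemma 2.8 of \cite{JSS1}.

\begin{lemma}\label{lm:old}
\begin{enumerate}[(a)]
\item If $\nu\le|X|$ is uncountable and regular, and $X$ has no right
separated subset of size $\nu$, then $X$ has a non-empty
$\nu$-resolvable subspace.
\item If $\sh(X)\le\nu\le\Delta(X)$ for some regular $\nu$, then $X$ is
maximally resolvable.
\item If $c(X)<\lambda\le\Delta(X)$ and $X$ is not
$\lambda$-resolvable, then there is a non-empty open $V$ such that for
every $\nu<\lambda$ some $T\in[V]^{<\lambda}$ satisfies
$d_0(V\setm T)>\nu$.
\end{enumerate}
\end{lemma}

Fix a singular cardinal $\lambda$, put $\theta=\cf\lambda$, and fix
regular cardinals $\lambda_i$, for $i<\theta$, with supremum $\lambda$
and with $\lambda_i>\theta+\sum_{j<i}\lambda_j$. A set is \emph{small}
if its size is less than $\lambda$. Call a space $X$ \emph{admissible}
if $|X|=\Delta(X)=\lambda$ and $X$ has neither a discrete subspace of
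size $\lambda$ nor $\theta$ disjoint non-empty open sets. If $Y$ is
dense in a non-empty open subset of an admissible space and
$\Delta(Y)=\lambda$, then $Y$ is admissible too.

The next dichotomy is extracted from the proof of
\cite[theorem 2.11]{JSS1}.

\begin{lemma}\label{lm:dich}
If $X$ is admissible and not $\lambda$-resolvable, then there is a
non-empty open set $U$ for which one of the following holds.
\begin{enumerate}[(i)]
\item There is a small set $T$ with $d_0(U\setm T)=\lambda$.
\item There are disjoint dense subsets $D_i$ of $U$, for $i<\theta$,
with $\Delta(D_i)>\lambda_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By lemma \ref{lm:old}(c) there are a non-empty open $V$ and small sets
$T_i$ with $d_0(V\setm T_i)>\lambda_i$. Assume that (i) fails for every
$U$. Given a small $T$, take a maximal disjoint family of non-empty
open sets $W\subset V$ with $d(W\setm T)<\lambda$. Its union is dense
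in $V$ and it has fewer than $\theta$ members. Hence $V\setm T$
contains a small set that is dense in $V$.

We may therefore choose recursively small dense subsets $D_i$ of $V$
that avoid $T_i\cup\bigcup_{j<i}D_j$. Then
$\Delta(D_i)\ge d_0(V\setm T_i)>\lambda_i$, so (ii) holds with $U=V$.
\end{proof}

\begin{lemma}\label{lm:less}
An admissible space is $\kappa$-resolvable for every $\kappa<\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ is regular and, after dropping an initial
segment of the $\lambda_i$, that $\theta<\kappa\le\lambda_0$. Suppose
that $X$ is admissible and not $\kappa$-resolvable. By lemmas
\ref{lm:elkin} and \ref{lm:ls} we may pass to an open subspace and
assume that $X$ has no non-empty $\kappa$-resolvable subspace and is
the union of fewer than $\kappa$ left separated sets. We shall produce
a discrete subspace of size $\lambda$.

\begin{claim}\label{cl:left}
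There are discrete sets $S_i\subset X$, for $i<\theta$, such that
$|S_i|=\lambda_i$ and $S_i\cap\overline{S_{<i}}=\emptyset$, where
$S_{<i}=\bigcup_{j<i}S_j$.
\end{claim}

By lemma \ref{lm:old}(a), every set of size $\lambda_i$ contains a
right separated set of that size, and $\lambda_i$ of the points of the
latter lie in one left separated set. A space of size $\lambda_i$ that
is both left and right separated has a discrete subspace of size
$\lambda_i$, see \cite[2.12]{J}. So discreteness can be arranged at the
end by shrinking the $S_i$, and we ignore it for now.

Apply lemma \ref{lm:dich}. In case (i) all small subsets of $U\setm T$
are nowhere dense, so we can choose recursively
$S_i\subset U\setm(T\cup\overline{S_{<i}})$.

In case (ii), call a set $R\subset\bigcup_{i<\theta}D_i$ \emph{thin} if
$|R\cap D_i|\le\lambda_i$ for all $i$. A union of at most $\kappa$ thin
sets is thin. We assert that there are a thin $R$ and a non-empty open
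$W\subset U$ such that all thin subsets of $W\setm R$ are nowhere
dense. Otherwise, for each thin $R$, every non-empty open subset of $U$
contains a non-empty open set with a thin dense subset avoiding $R$. A
maximal disjoint family of such open sets has fewer than $\theta$
members, so $U$ itself has a thin dense subset avoiding $R$. Repeating
this $\kappa$ times shows that $U$ is $\kappa$-resolvable, a
contradiction.

With these $R$ and $W$, choose recursively sets
\[
S_i\subset (D_i\cap W)\setm(R\cup\overline{S_{<i}})
\]
of size $\lambda_i$. This is possible because $S_{<i}$ is thin, hence
nowhere dense, while $\Delta(D_i)>\lambda_i\ge|R\cap D_i|$. The claim
is proved.

\smallskip
Put $Y=\bigcup_{i<\theta}S_i$. Let $\ical$ consist of the sets
$A\subset Y$ with $|A\cap S_i|<\lambda_i$ for all $i$, and let
$\ical^*$ consist of those for which this holds for all sufficiently
large $i$. A union of fewer than $\lambda$ members of $\ical$ belongs
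to $\ical^*$. Let $Q$ be the set of points $x\in Y$ for which there is
$R_x\in\ical^*$ such that
\begin{equation}\label{eq:Rx}
x\notin\overline A\quad\text{whenever $A\in\ical$ and
$A\cap R_x=\emptyset$.}
\end{equation}
If $Q$ belonged to $\ical^*$, then $Y\setm Q$ would be non-empty, and
lemma \ref{lm:ideal}, applied with the members of $\ical$ contained in
$Y\setm Q$, would make it $\lambda$-resolvable. Hence
$|Q\cap S_i|=\lambda_i$ for cofinally many $i$.

For $x\in Q$ fix $j(x)<\theta$ such that $|R_x\cap S_i|<\lambda_i$ for
all $i\ge j(x)$. By recursion on $\xi<\theta$ we choose increasing
ordinals $i_\xi>\xi$ and sets $A_\xi\subset Q\cap S_{i_\xi}$ of size
$\lambda_\xi$. We require that $j$ be constant on $A_\xi$, and that
$A_\xi\cap R_x=\emptyset$ for all $x\in A_{<\xi}=
\bigcup_{\zeta<\xi}A_\zeta$.

At step $\xi$, take $i_\xi$ with
$|Q\cap S_{i_\xi}|=\lambda_{i_\xi}$ that lies above $\xi$, above all
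earlier $i_\zeta$, and above all values of $j$ on $A_{<\xi}$. Since
$|A_{<\xi}|<\lambda_{i_\xi}$, the sets $R_x$ with $x\in A_{<\xi}$ cover
fewer than $\lambda_{i_\xi}$ points of $S_{i_\xi}$. As
$\lambda_{i_\xi}>\theta$ is regular, $j$ is constant on $\lambda_\xi$
of the remaining points of $Q\cap S_{i_\xi}$. These form $A_\xi$.

The set $A=\bigcup_{\xi<\theta}A_\xi$ has size $\lambda$ and belongs to
$\ical$. A point $x\in A_\xi$ is isolated in $A_\xi$, it is not in
$\overline{A_{<\xi}}$ by claim \ref{cl:left}, and it is not in the
closure of $\bigcup_{\zeta>\xi}A_\zeta$ by \eqref{eq:Rx}. So $A$ is
discrete, contradicting the admissibility of $X$.
\end{proof}

\begin{theorem}\label{tm:spread}
Every space $X$ with $\Delta(X)\ge\sh(X)$ is maximally resolvable.
\end{theorem}

\begin{proof}
By lemma \ref{lm:old}(b) we may assume that
$\Delta(X)=\sh(X)=\lambda$ is singular. If $X$ is not
$\lambda$-resolvable then, by lemma \ref{lm:elkin}, some non-empty open
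$G$ has no non-empty $\lambda$-resolvable subspace. Shrinking $G$, we
may assume $|G|=\Delta(G)$.

Lemma \ref{lm:old}(b) now shows that $|G|=\lambda$, and that every
non-empty open subset of $G$ has discrete subspaces of all sizes below
$\lambda$. Hence $\theta$ disjoint non-empty open subsets of $G$ would
yield a discrete subspace of size $\lambda$. So $G$ is admissible, and
lemma \ref{lm:dich} applies to it.

In both cases of that lemma, $U$ has disjoint dense subsets $E_\xi$,
for $\xi<\theta$, with $\Delta(E_\xi)=\lambda$. In case (i), lemma
\ref{lm:less} splits $U\setm T$ into $\theta$ dense sets, and each of
them has dispersion character at least $d_0(U\setm T)=\lambda$. In case
(ii), partition $\theta$ into cofinal sets $J_\xi$ and put
$E_\xi=\bigcup\{D_i:i\in J_\xi\}$. By lemma \ref{lm:less}, each $E_\xi$
is $\lambda_\xi$-resolvable. Thus $U$ is $\lambda$-resolvable, a
contradiction.
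\end{proof}

\section{Small extent in spaces of regular cardinality}

The general theorem on extent in \cite{JSS2} gives
$\omega$-resolvability. More is known when complete accumulation points
are available. Lindel\"of $T_3$ spaces with
$|X|=\Delta(X)=\omega_1$ are maximally resolvable by \cite{JSS2}. Lipin
\cite{Li} extended this to $T_3$ spaces with $|X|=\Delta(X)=\lambda$ in
which every set of size $\cf\lambda$ has a complete accumulation point.

Small extent guarantees only ordinary accumulation points. To make use
of these we employ the principle that Fleissner introduced for the
normal Moore space problem.

\begin{qtheorem}[Fleissner, \cite{Fl}; see also \cite{Ta}]
Assume $V=L$ and let $\lambda$ be uncountable and regular. For each
$f:\lambda\to\lambda$ let a stationary set $S_f\subset\lambda$ be
given, in such a way that $f\restriction\delta=g\restriction\delta$
implies $S_f\cap(\delta+1)=S_g\cap(\delta+1)$. Then there are functions
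$f_\delta:\delta\to\delta$, for $\delta<\lambda$, such that
$\{\delta\in S_f:f\restriction\delta=f_\delta\}$ is stationary for
every $f$.
\end{qtheorem}

\begin{theorem}\label{tm:reg}
Assume $V=L$. Let $\lambda$ be uncountable and regular, and let $X$ be
a $T_3$ space with $\eh(X)\le|X|=\Delta(X)=\lambda$. Then $X$ is
$\lambda$-resolvable.
\end{theorem}

\begin{proof}
Non-empty regular closed subspaces inherit the hypotheses. By lemma
\ref{lm:elkin} it is therefore enough to find one non-empty
$\lambda$-resolvable subspace, and in doing so we may pass to a regular
closed subspace.

As in \cite{JSS1}, call $x$ a \emph{$T_\lambda$ point} if for every
$R\in[X]^{<\lambda}$ there is $B\in[X\setm R]^{<\lambda}$ with
$x\in\overline B$. If these points are dense, lemma \ref{lm:ideal}
finishes the proof. So we may assume that there are none. Identify the
underlying set of $X$ with $\lambda$. For each $x$ fix $r(x)<\lambda$
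such that $x$ is not in the closure of any bounded subset of
$\lambda\setm r(x)$. For $A\in[X]^\lambda$ put
\[
E(A)=\{\delta<\lambda:\overline{A\cap\delta}\not\subset\delta\}.
\]

\smallskip\noindent
\emph{Case 1. There is a non-empty open $U$ such that $E(A)$ is
stationary for all $A\in[U]^\lambda$.}

For $f:\lambda\to\lambda$ let
\[
A_f=\bigl\{\min\bigl(U\setm\max\{\alpha,f(\alpha)\}\bigr):
0<\alpha<\lambda\bigr\}.
\]
Then $A_f\in[U]^\lambda$, and $A_f\cap\delta$ depends only on
$f\restriction\delta$. So Fleissner's theorem applies to the sets
$S_f=E(A_f)$ and gives functions $f_\delta$.

Let $A_\delta$ be the common value of $A_f\cap\delta$ for
$f\supset f_\delta$. Whenever $\overline{A_\delta}\not\subset\delta$,
pick a point $y_\delta\in\overline{A_\delta}\setm\delta$. There is a
club $C$ such that $y_\beta<\delta$ whenever $\beta<\delta\in C$ and
$y_\beta$ is defined. The points $y_\delta$ with $\delta\in C$ are then
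distinct, so the sets
\[
D_i=U\cap\{y_\delta:\delta\in C,\ f_\delta(0)=i\},\qquad i<\lambda,
\]
are disjoint.

Let $V\subset U$ be non-empty and open, and let $i<\lambda$. Choose
$A\in[V]^\lambda$ with $\overline A\subset V$. Put $f(0)=i$ and, for
$\alpha>0$, let $f(\alpha)$ be the $\alpha$th element of $A$. Then
$A_f\subset A$. For a non-zero $\delta\in C\cap S_f$ with
$f\restriction\delta=f_\delta$, the point $y_\delta$ is defined and
belongs to $V\cap D_i$. Hence $U$ is $\lambda$-resolvable.

\smallskip\noindent
\emph{Case 2. Every non-empty open set contains some
$A\in[X]^\lambda$ with $E(A)$ non-stationary.}

For such an $A$, every $B\in[A]^\lambda$ has a complete accumulation
point. To see this, take a club $C$ that contains $0$, misses $E(A)$,
and consists of ordinals closed under $r$. Shrink $B$ so that it has at
most one point in $[\delta,\delta')$ for any consecutive elements
$\delta<\delta'$ of $C$. Let $y$ be an accumulation point of $B$, and
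take consecutive $\delta,\delta'\in C$ with $\delta\le y<\delta'$. Then
$y\notin\overline{B\cap\delta}$, and $y$ is not in the closure of a
bounded subset of $B\setm\delta'$. So $y$ is not an accumulation point
of any bounded subset of $B$, and every neighbourhood of $y$ meets $B$
in $\lambda$ points.

The rest of this case is the argument of \cite[lemmas 4.3--4.5]{Li}.
Write $B^\circ$ for the set of complete accumulation points of $B$.
Call $(H,\ecal)$ a \emph{system} if
\begin{enumerate}[(a)]
\item $\ecal\subset[X]^\lambda$, and distinct members of $\ecal$ meet
in fewer than $\lambda$ points;
\item $\emptyset\ne B^\circ\subset H$ whenever $B$ is a subset of size
$\lambda$ of a member of $\ecal$;
\item $H\ne\emptyset$, and each $x\in H$ lies in $B^\circ$ for
$\lambda^+$ members $B$ of $\ecal$.
\end{enumerate}
Every non-empty open $V$ contains the first component of a system.
Indeed, take $A$ as above with $\overline A\subset V$, and take a
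family of $\lambda^+$ subsets of $A$ that satisfies (a). Let $H$ be the
set of points that lie in $B^\circ$ for $\lambda^+$ of its members $B$.
Then discard the at most $\lambda$ members with
$B^\circ\not\subset H$.

Take a maximal collection of systems with pairwise disjoint first
components. The union $D$ of these components is dense. By (b), sets
from different systems of the collection also meet in fewer than
$\lambda$ points. By (c), we can choose from these systems pairwise
distinct sets $B_{x,i}$ with $x\in B_{x,i}^\circ$, for $x\in D$ and
$i<\lambda$. As $\lambda$ is regular, they become disjoint after
removing fewer than $\lambda$ points from each. The sets
$\bigcup_{x\in D}B_{x,i}$, for $i<\lambda$, are then disjoint and
dense.
\end{proof}

\section{Maximal resolvability of spaces having small extent}

The singular case needs a different approach. If $|X|=\Delta(X)$ is
singular and $X$ is written as a union of smaller pieces, an open set
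may meet every piece in a set much smaller than that piece. Theorem
\ref{tm:reg} then gives no information. For Lindel\"of spaces,
cardinalities of countable cofinality are the case left open in
\cite{Li}.

We shall well-order $X$ and colour each point $z$ by a function of the
last place, not beyond $z$, from which the preceding points accumulate
to $z$. This requires a suitable colouring of the ordinals and a
suitable well-order.

Throughout this section we assume $V=L$. Apart from the appeal to
theorem \ref{tm:reg} at the very end, we use only GCH and the following
two principles of Jensen, see \cite{Je,De}. Here $\lim C$ is the set of
limit points of $C$ below $\sup C$, and $C(\xi)$ is the $\xi$th element
of $C$.
\begin{itemize}
\item[$(\square)$] There are clubs $C_\delta\subset\delta$, for all
singular limit ordinals $\delta$, such that $\otp C_\delta<\delta$ and
every $\beta\in\lim C_\delta$ is singular with
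$C_\beta=C_\delta\cap\beta$.
\item[$(\square_\nu)$] For each infinite cardinal $\nu$ there are clubs
$C_\delta\subset\delta$, for limit $\delta<\nu^+$, such that
$\otp C_\delta\le\nu$ and $C_\beta=C_\delta\cap\beta$ for
$\beta\in\lim C_\delta$.
\end{itemize}
The use of square principles to colour spaces across singular cardinals
goes back to Weiss \cite{We}.

Fix an uncountable regular cardinal $\mu$ and a singular cardinal
$\lambda>\mu$. Put $\theta=\cf\lambda$ and $\sigma=\mu^{++}$. Fix a
regular $\kappa_*$ with $\sigma+\theta<\kappa_*<\lambda$, and an
increasing sequence $\langle\kappa_j:j<\theta\rangle$ of double
successor cardinals above $\kappa_*$ with supremum $\lambda$.

\begin{definition}
For a class $S$ of ordinals let $\Tr(S)$ consist of those
$\delta\in S$ of cofinality $\mu$ for which $S$ contains a club of
$\delta$. If $\cf\gamma>\mu$, we say that $S$ is \emph{fat in $\gamma$}
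if $\Tr(S)\cap\gamma$ is stationary in $\gamma$.
\end{definition}

The first claim in the next proof is a variant of Solovay's splitting
argument. Stronger results of this kind are proved in \cite{BR}.

\begin{lemma}\label{lm:fat}
There are disjoint classes of ordinals $H_i$, for $i<\lambda$, such
that $H_i$ is fat in $\gamma$ whenever $\cf\gamma=\kappa_j>i$ for some
$j<\theta$.
\end{lemma}

\begin{proof}
Let the $C_\delta$ be given by $(\square)$, and put
$o(\delta)=\otp C_\delta$. Let $\kappa>\mu$ be regular.

\begin{claim}\label{cl:split}
A set $S\subset\kappa$ that is fat in $\kappa$ has $\kappa$ disjoint
subsets that are fat in $\kappa$.
\end{claim}

By Fodor's lemma, $o$ has a constant value $\varepsilon$ on a
stationary set $T\subset\Tr(S)\setm(\mu+1)$. For some
$\xi<\varepsilon$ there are $\kappa$ ordinals $\beta$ for which
$\{\delta\in T:C_\delta(\xi)=\beta\}$ is stationary. Otherwise, by
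Fodor's lemma again, each function $\delta\mapsto C_\delta(\xi)$ would
be bounded on $T$ outside a non-stationary set. As
$\varepsilon<\kappa$, the sets $C_\delta$ would then have a common
bound for stationarily many $\delta$, which is impossible.

For each of these $\beta$ let $S^\beta$ consist of the singular limit
ordinals $\delta\in S$ with $o(\delta)>\xi$ and $C_\delta(\xi)=\beta$.
If $\delta\in T\cap S^\beta$, then every point of
$S\cap\lim C_\delta$ above $\beta$ lies in $S^\beta$, so
$\delta\in\Tr(S^\beta)$. This proves the claim.

\smallskip
The map $o$ decreases singular limit ordinals and preserves their
cofinality. For a limit ordinal $\delta$ with $\cf\delta<\kappa$, let
$\pi_\kappa(\delta)$ be the first term below $\kappa$ in the sequence
$\delta,o(\delta),o(o(\delta)),\dots$.

\begin{claim}\label{cl:lift}
If $S\subset\kappa$ is fat in $\kappa$ and $\cf\gamma=\kappa$, then
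$\pi_\kappa^{-1}[S]$ is fat in $\gamma$.
\end{claim}

It suffices to find an increasing, continuous and cofinal map
$e:\kappa\to\gamma$ with $\pi_\kappa(e(\alpha))=\alpha$ for club many
$\alpha$. We use induction on $\gamma$. For $\gamma=\kappa$ take the
identity. If $\gamma>\kappa$, take such a map $e'$ for $o(\gamma)$ and
put $e(\alpha)=C_\gamma(e'(\alpha))$. For limit $\alpha$ we have
$o(e(\alpha))=e'(\alpha)$. If also $e(\alpha)\ge\kappa$, this gives
$\pi_\kappa(e(\alpha))=\pi_\kappa(e'(\alpha))$. The claim follows.

\smallskip
Now take disjoint sets $T_j\subset\kappa_*$, for $j<\theta$, that are
fat in $\kappa_*$, and put $S_j=\pi_{\kappa_*}^{-1}[T_j]$. By claim
\ref{cl:lift}, $S_j$ is fat in every ordinal of cofinality $\kappa_*$.
Every club of $\kappa_j$ has a limit point of that cofinality, so $S_j$
is fat in $\kappa_j$. Take disjoint sets
$S_{j,i}\subset S_j\cap\kappa_j$, for $i<\kappa_j$, that are fat in
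$\kappa_j$, and let
\[
H_i=\bigcup\{\pi_{\kappa_j}^{-1}[S_{j,i}]:j<\theta,\ i<\kappa_j\}.
\]
If $\pi_{\kappa_j}(\delta)\in S_{j,i}$, then
$\pi_{\kappa_*}(\delta)=\pi_{\kappa_*}(\pi_{\kappa_j}(\delta))\in T_j$.
So $\delta$ determines first $j$ and then $i$, and the $H_i$ are
disjoint. They are fat as required by claim \ref{cl:lift}.
\end{proof}

We turn to the well-order. Let $X$ be a Hausdorff space of size
$\lambda$. For $A\subset X$ put
\[
\clm A=\bigcup\{\overline B:B\subset A,\ |B|\le\mu\},
\]
and call $A$ \emph{$\mu$-closed} if $\clm A=A$. The set $\clm A$ is
$\mu$-closed. A set of size $\mu$ in a Hausdorff space has closure of
size at most $2^{2^\mu}=\sigma$, so
$|\clm A|\le|A|^\mu\cdot\sigma$.

If $Z\subset X$ and $|Z|>\sigma$ is regular, we put
\[
N(Z)=\{y\in X:y\in\clm(Z\setm R)\text{ for all }R\in[Z]^{<|Z|}\}.
\]
By GCH, $|N(Z)|\le|Z|$.

\begin{lemma}\label{lm:chain}
Let $Z\subset X$ and $|Z|=\rho>\sigma$. There is an increasing
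continuous sequence $\langle M_\alpha:\alpha\le\cf\rho\rangle$ of
subsets of $X$, with $M_0=\emptyset$ and $Z\subset M_{\cf\rho}$, that
has the following properties. Here
$L_\alpha=Z\cap M_{\alpha+1}\setm M_\alpha$ for $\alpha<\cf\rho$.
\begin{enumerate}[(i)]
\item We have $L_\alpha\ne\emptyset$ and $|M_{\alpha+1}|<\rho$. The set
$M_{\alpha+1}$ is a union of at most $\mu$ many $\mu$-closed sets, and
it is $\mu$-closed if $\rho$ is singular.
\item Suppose $\varepsilon\le\cf\rho$, $\cf\varepsilon=\kappa$ is one
of the $\kappa_j$, and $B\in[M_\varepsilon]^\kappa$. Then there are
$B'\in[B]^\kappa$ and a club $D\subset\varepsilon$ such that
$\clm(B'\cap M_\alpha)\subset M_{\alpha+1}$ for all $\alpha\in D$.
\item Suppose $y\in M_\alpha\cap\clm(Z\setm M_{\alpha+1})$. If $\rho$
is regular, then $y\in N(Z)$. If $\rho$ is singular, then $|L_\alpha|$
is a regular cardinal greater than $\sigma+\cf\rho$, and
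$y\in N(L_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take unions at limit steps, and describe the step from $M_\alpha$ to
$M_{\alpha+1}$ in three cases.

\smallskip\noindent
\emph{Case 1. $\rho$ is singular.}
Fix regular cardinals $\rho_\alpha$, for $\alpha<\cf\rho$, with
supremum $\rho$ and with
$\rho_\alpha>\sigma+\cf\rho+\sum_{\beta<\alpha}\rho_\beta$. Write
$Z=\bigcup_\alpha Z_\alpha$ with $|Z_\alpha|\le\rho_\alpha$. We
maintain $|M_{\alpha+1}|\le\rho_\alpha$, which gives
$|M_\alpha|<\rho_\alpha$.

For $y\in M_\alpha$ consider disjoint families of sets
$A\in[Z\setm M_\alpha]^{\le\mu}$ with $y\in\overline A$. Choose such a
family $\mathcal A_y$ that either has size $\rho_\alpha$, or is maximal
and has smaller size. Let $P$ consist of $M_\alpha$, $Z_\alpha$, a point
of $Z\setm M_\alpha$, and all the sets $\bigcup\mathcal A_y$. Put
$M_{\alpha+1}=\clm P$; its size is at most
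$\rho_\alpha^\mu=\rho_\alpha$.

If $\mathcal A_y$ is maximal, then $y\notin\clm(Z\setm M_{\alpha+1})$.
If it has size $\rho_\alpha$, then $|L_\alpha|=\rho_\alpha$ and
$y\in N(L_\alpha)$. This gives (iii). Since
$\clm M_\alpha\subset M_{\alpha+1}$, (ii) holds with $B'=B$.

\smallskip\noindent
\emph{Case 2. $\rho$ is regular and is not the successor of a cardinal
of cofinality at most $\mu$.}
Enumerate $Z$ in type $\rho$. For $y\notin N(Z)$ fix
$R_y\in[Z]^{<\rho}$ with $y\notin\clm(Z\setm R_y)$. Let $P$ consist of
$M_\alpha$, the first point of $Z\setm M_\alpha$ in the enumeration,
and the sets $R_y$ for $y\in M_\alpha\setm N(Z)$. Put
$M_{\alpha+1}=\clm P$. By GCH its size is less than $\rho$. Properties
(i) and (iii) are clear, and (ii) holds as in case 1.

\smallskip\noindent
\emph{Case 3. $\rho=\nu^+$ and $\cf\nu\le\mu$.}
Here the $\mu$-closure of a set of size $\nu$ may have size $\rho$. We
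get around this with coherent filtrations of the kind used in
\cite{To}. Note that $\nu>\sigma$. Let the $C_\delta$ be given by
$(\square_\nu)$. Fix increasing infinite cardinals $\nu_n$, for
$n<\cf\nu$, with supremum $\nu$. For $\xi<\nu$ let $n(\xi)$ be the
least $n$ with $\xi<\nu_n$.

Along with $M_\alpha$ we define a map $d_\alpha:M_\alpha\to\cf\nu$ such
that each set $M_{\alpha,n}=\{x:d_\alpha(x)\le n\}$ has size at most
$\nu_n$. If $\alpha$ is not a limit, take any such map. If $\alpha$ is
a limit and $x\in M_\alpha$, let $\xi$ be least with
$x\in M_{C_\alpha(\xi)}$, and put
\[
d_\alpha(x)=\max\{n(\xi),\,d_{C_\alpha(\xi)}(x)\}.
\]
The bound on $|M_{\alpha,n}|$ follows by induction. Moreover,
$d_\beta\subset d_\alpha$ whenever $\beta\in\lim C_\alpha$.

Form $P$ as in case 2, and add to it the sets $\clm M_{\alpha,n}$ for
all $n<\cf\nu$. Then $|P|\le\nu$. Write $P=\bigcup_{n<\cf\nu}P_n$ with
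$|P_n|<\nu$, and put $M_{\alpha+1}=\bigcup_n\clm P_n$. This set has
size at most $\nu$, and (i) and (iii) hold.

In (ii) we have $\kappa\ne\rho$, because $\kappa$ is a double
successor. So $\varepsilon<\rho$. For some $n$ the set
$B'=B\cap M_{\varepsilon,n}$ has size $\kappa$. For
$\alpha\in D=\lim C_\varepsilon$ we have
$B'\cap M_\alpha\subset M_{\alpha,n}$, and therefore
$\clm(B'\cap M_\alpha)\subset M_{\alpha+1}$.
\end{proof}

Repeated use of lemma \ref{lm:chain} splits $X$ into a tree of smaller
and smaller sets, in the manner of a Davies tree (see \cite{SS}). We
call these sets \emph{nodes}. The root is $X$, and a node of size at
most $\sigma$ is a leaf.

For a node $Z$ of size greater than $\sigma$, fix a sequence as in
lemma \ref{lm:chain} and call the sets $L_\alpha$ the \emph{layers} of
$Z$. Write $M_{\alpha+1}=\bigcup_{n<\mu}K_{\alpha,n}$ with each
$K_{\alpha,n}$ $\mu$-closed, taking $K_{\alpha,0}=M_{\alpha+1}$ if this
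set is $\mu$-closed. For limit $\alpha$ put
\[
L^0_\alpha=L_\alpha\cap\bigcap_{\beta<\alpha}
\overline{Z\cap M_\alpha\setm M_\beta},
\]
and for other $\alpha$ put $L^0_\alpha=\emptyset$. Let
$L^1_\alpha=L_\alpha\setm L^0_\alpha$. The \emph{children} of $Z$ are
the non-empty sets among
\[
L^e_\alpha\cap K_{\alpha,n}\setm\bigcup_{m<n}K_{\alpha,m},
\]
ordered lexicographically by $(\alpha,e,n)$. They partition $Z$. If
$|Z|$ is singular and $\alpha$ is a successor, then $L_\alpha$ is
itself a child.

Children are smaller than their parents, so every point lies in only
finitely many nodes. Well-order the leaves arbitrarily, and order every
other node by concatenating its children. In this way $X$ becomes
well-ordered, and from now on we identify its underlying set with an
ordinal. Nodes and layers are intervals, and $L^0_\alpha$ is an initial
segment of $L_\alpha$.

\begin{lemma}\label{lm:before}
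If $Z$ is a node, then every point of $\clm Z\setm Z$ precedes $Z$.
\end{lemma}

\begin{proof}
This is trivial for the root. Assume it for $Z$, let $Z'$ be the child
with index $(\alpha,e,n)$, and let $y\in\clm Z'$. Then
$y\in K_{\alpha,n}\subset M_{\alpha+1}$. If $y\notin Z$ or
$y\in Z\cap M_\alpha$, then $y$ precedes $Z'$. Otherwise
$y\in L_\alpha\cap K_{\alpha,n}$. Since $L^0_\alpha$ is closed in
$L_\alpha$, the point $y$ lies in a child with index $(\alpha,e',n')$,
where $e'\le e$ and $n'\le n$. So it belongs to $Z'$ or precedes it.
\end{proof}

For $\sigma<\kappa<\lambda$ let $N_\kappa$ be the union of the sets
$N(Z)$ over all nodes $Z$ whose size is regular and at least $\kappa$.

\begin{lemma}\label{lm:nice}
If $N_\kappa$ is dense in $X$ whenever $\sigma<\kappa<\lambda$, then
$X$ is $\lambda$-resolvable.
\end{lemma}

\begin{proof}
For each node $Z$ of regular size $\rho>\sigma$, each $y\in N(Z)$ and
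each $i<\rho$, we choose a set $A(Z,y,i)\in[Z]^{\le\mu}$ with $y$ in
its closure. All these sets will be disjoint, and each layer of $Z$
will meet at most one of the sets chosen for $Z$.

We use recursion on the depth of $Z$ in the tree. The node $Z$ has
finitely many ancestors and lies in a single layer of each. So the sets
chosen for its ancestors meet $Z$ in a set $R$ of size at most $\mu$.
List the pairs $(y,i)$ in type at most $\rho$. When we reach $(y,i)$,
the sets already chosen for $Z$ lie in some $M_\alpha$ with
$\alpha<\rho$. As $y\in N(Z)$, we can choose
$A(Z,y,i)\subset Z\setm(R\cup M_\alpha)$. Incomparable nodes are
disjoint, so the recursion succeeds.

For $i<\lambda$ let $D_i$ be the union of all sets of the form
$A(Z,y,i)$. The $D_i$ are disjoint, and
$N_\kappa\subset\overline{D_i}$ for $\kappa>i$.
\end{proof}

It remains to handle an open set that misses some $N_\kappa$. For
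$z\in X$ define
\[
\tau(z)=\min\{\beta\le z:z\notin\overline{[\beta,z)}\},
\]
where intervals refer to the well-order and closures to the topology of
$X$.

\begin{lemma}\label{lm:tau}
Suppose that $X$ is $T_3$, $\Delta(X)=\lambda$ and $\eh(X)\le\mu$. If a
non-empty open set $U$ misses some $N_\kappa$, then $U$ is
$\lambda$-resolvable.
\end{lemma}

\begin{proof}
The sets $\{z\in U:\tau(z)\in H_i\}$, for $i<\lambda$, are disjoint. We
show that they are dense in $U$. Fix $i<\lambda$ and a non-empty open
$V\subset U$. Choose a closed set $F\subset V$ of size $\lambda$, and
choose $\kappa=\kappa_j>i$ so large that $U\cap N_\kappa=\emptyset$.

Let $\gamma$ be the supremum of the first $\kappa$ points of $F$. Then
$\cf\gamma=\kappa$, and $|F\cap\beta|<\kappa$ for all $\beta<\gamma$.
Let $Z$ be the smallest node that contains a non-empty final segment of
$\gamma$. Then $|Z|\ge\kappa$, so $Z$ is not a leaf. We use the
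notation of lemma \ref{lm:chain} for $Z$, and put
$p(\alpha)=\min L_\alpha$. The map $p$ is increasing and continuous,
and $Z\cap M_\alpha=Z\cap p(\alpha)$.

Each layer consists of at most $\mu<\cf\gamma$ children. Hence, by the
choice of $Z$, no layer contains a final segment of $\gamma$. It
follows that $\gamma=\sup_{\alpha<\varepsilon}p(\alpha)$ for some limit
ordinal $\varepsilon\le\cf|Z|$, and $\cf\varepsilon=\kappa$. Apply
lemma \ref{lm:chain}(ii) to $B=F\cap Z\cap\gamma$. We obtain a set
$B'\in[B]^\kappa$, necessarily cofinal in $\gamma$, and a club
$D\subset\varepsilon$ with
\begin{equation}\label{eq:tame}
\clm(B'\cap M_\alpha)\subset M_{\alpha+1}\quad\text{for }\alpha\in D.
\end{equation}

\begin{claim}
For every $y\in F$ there is $\beta_y<\varepsilon$ such that
$y\notin\clm(B'\setm M_{\beta_y})$.
\end{claim}

We may assume $y\in\clm B'$. As $\cf\varepsilon>\mu$, there is
$\alpha\in D$ with $y\in\clm(B'\cap M_\alpha)$, and so
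$y\in M_{\alpha+1}$. Suppose that $y\in\clm(Z\setm M_{\alpha+2})$. By
lemma \ref{lm:chain}(iii), $y$ belongs to $N(Z)$ or to
$N(L_{\alpha+1})$, according as $|Z|$ is regular or singular. In the
second case $L_{\alpha+1}$ is a node of regular size greater than
$\cf|Z|\ge\kappa$. In both cases $y\in N_\kappa$, contrary to $y\in U$.
So $\beta_y=\alpha+2$ works, and the claim is proved.

\smallskip
Since $|F\cap p(\alpha)|<\kappa=\cf\varepsilon$ for
$\alpha<\varepsilon$, we can shrink the club $D$ so that every
$\alpha\in D$ is a limit ordinal, $B'\cap p(\alpha)$ is cofinal in
$p(\alpha)$, and
\begin{equation}\label{eq:beta}
\beta_y<\alpha\quad\text{for all }y\in F\cap p(\alpha).
\end{equation}
The set $p[D]$ is a club of $\gamma$, and $H_i$ is fat in $\gamma$. So
some $\delta^*\in\Tr(H_i)$ is a limit point of $p[D]$, and
$H_i\cap p[D]$ contains a club of $\delta^*$ of order type $\mu$. Thus
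there is an increasing continuous sequence
$\langle\alpha_\xi:\xi\le\mu\rangle$ in $D$ with
$p(\alpha_\xi)\in H_i$ for all $\xi\le\mu$. For $\xi<\mu$ pick
\[
a_\xi\in B'\cap M_{\alpha_{\xi+1}}\setm M_{\alpha_\xi}.
\]

As $\eh(X)\le\mu$, the set $\{a_\xi:\xi<\mu\}$ has an accumulation
point $y$, and $y\in F$. Let $\zeta\le\mu$ be least such that $y$ is an
accumulation point of $\{a_\xi:\xi<\zeta\}$. Then $\zeta$ is a limit
ordinal. Put $\alpha=\alpha_\zeta$ and $\delta=p(\alpha)$. The
minimality of $\zeta$ gives
\begin{equation}\label{eq:tails}
y\in\clm(B'\cap M_\alpha\setm M_\beta)\quad\text{for all }\beta<\alpha.
\end{equation}
By \eqref{eq:beta} and \eqref{eq:tails} we have $y\ge\delta$. Since
$y\in\clm Z$, lemma \ref{lm:before} shows that $y\in Z$. By
\eqref{eq:tame} we have $y\in M_{\alpha+1}$, hence $y\in L_\alpha$.
Now \eqref{eq:tails} gives $y\in L^0_\alpha$.

Finally, let $z$ be the least point of $V$ with $z\ge\delta$. Then
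$\delta\le z\le y$, so $z\in L^0_\alpha$ too. Consequently
$z\in\overline{[\beta,\delta)}$ for every $\beta<\delta$. On the other
hand, $V$ is a neighbourhood of $z$ that misses $[\delta,z)$. Therefore
$\tau(z)=\delta\in H_i$, as required.
\end{proof}

Combining the regular and the singular cases, we obtain the main
result.

\begin{theorem}\label{tm:main}
Assume $V=L$. Let $X$ be a $T_3$ space, and suppose that
$\eh(X)\le\mu\le\Delta(X)$ for some uncountable regular cardinal $\mu$.
Then $X$ is maximally resolvable.

In particular, every $T_3$ space with $\Delta(X)>\ee(X)$ is maximally
resolvable.
\end{theorem}

\begin{proof}
Let $G$ be a non-empty open set. Choose a non-empty open $G'\subset G$
of least size, say $\lambda$, and a non-empty regular closed set
$Y\subset G'$. Then $|Y|=\Delta(Y)=\lambda\ge\Delta(X)$ and
$\eh(Y)\le\mu$. If $\lambda$ is regular, then $Y$ is
$\lambda$-resolvable by theorem \ref{tm:reg}. If $\lambda$ is singular,
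then $\lambda>\mu$, and lemmas \ref{lm:nice} and \ref{lm:tau}, applied
to $Y$, give a non-empty $\lambda$-resolvable subspace of $Y$. So $X$
is $\Delta(X)$-resolvable by lemma \ref{lm:elkin}. For the second
statement take $\mu=\ee(X)^+$.
\end{proof}

Theorem \ref{tm:main} covers all $T_3$ spaces of countable extent and
uncountable dispersion character, and so includes the Lindel\"of spaces
asked about in \cite{JSS2}. It is a consistency result, however, and we
do not know whether an extra axiom is needed even in the smallest case.

\begin{problem}
Is theorem \ref{tm:main} provable in ZFC? Is it provable that a $T_3$
space of countable extent with $|X|=\Delta(X)=\omega_1$ is
$\omega_1$-resolvable?
\end{problem}

Unlike theorem \ref{tm:spread}, our result on extent also leaves out
the singular borderline case.

\begin{problem}
Assume $V=L$. Is a $T_3$ space $X$ maximally resolvable if
$\Delta(X)=\eh(X)$ is singular?
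\end{problem}

\end{document}
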